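\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=33mm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}
\newtheorem{ex}[thr]{Example}
\theoremstyle{remark}
\newtheorem{remk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\la}{\lambda}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Al}{\mathfrak{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\XX}{\mathbf{X}}

\title{The order of reluctant synchrony breaking\\ in arbitrary hypernetworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Von der Gracht, Nijholt and Rink computed the rate at which two scalar nodes separate in a steady state bifurcation, when these nodes are attached to a core by one special system of hyperedges. We determine this rate for every way of attaching the nodes, in every dimension. We then give a formula for any two nodes of the same type in any hypernetwork, feedback included. For $n$ nodes, it holds generically once the node dimension is at least $n^2-n+2$, and it can fail robustly in dimension $n-4$. We also show that every integer order $p$ occurs along a stable branch of a dyadic network with $O(\log p)$ nodes.
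\end{abstract}

\section{Introduction}
The nodes of a network dynamical system often interact in groups. Von der Gracht, Nijholt and Rink \cite{GNR1} extended the coupled cell formalism \cite{GST} to such \emph{hypernetworks}. They observed that two nodes can leave synchrony remarkably slowly in a bifurcation, so that the steady state branch is tangent to a synchrony space without lying in it. They called this \emph{reluctant} synchrony breaking.

Their main result on the phenomenon is \cite[Theorem 4.2]{GNR2}. It concerns the \emph{augmented hypernetwork}, in which two nodes with states $y_0,y_1$ receive $(k+1)!$ hyperedges of order $k$ from a core with states $x_0,\dots,x_k$. If $x_i-x_j\sim\la^{p_{i,j}}$ along a branch in the core, then generically $y_0-y_1\sim\la^{\bar p}$ with $\bar p=\sum_{i>j}p_{i,j}$. To our knowledge this is the most general formula available. It requires this particular wiring, scalar nodes, a power series ansatz for the branch, and the absence of feedback from the $y$-nodes. The same paper notes that no method is known for designing dyadic networks with a prescribed order of reluctancy.

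We first remove the restrictions on the wiring and the dimension. Theorem \ref{thr:ext} states that, however the two nodes are attached to the core, $y_0-y_1$ generically has the size of the difference between the \emph{moments} of their inputs. For augmented hypernetworks this gives the earlier formula, without an ansatz.

One would like such a formula for any two nodes of the same type in any hypernetwork. This is the subject of our main result, Theorem \ref{thr:main}. We associate to the hypernetwork a finite list of \emph{tree polynomials}, and evaluate them on the component of a steady state in the generalised kernel of the Jacobian. The amount by which these polynomials distinguish two nodes always bounds the distance between the nodes. If there are $n$ nodes, all of dimension at least $n^2-n+2$, then the bound is generically attained. Nothing is assumed about the wiring, the generalised kernel or the expansion of the branches. The condition on the dimension cannot be dropped: the formula fails robustly for a network with $d+4$ nodes of dimension $d$, for every $d\geq1$ (Proposition \ref{prop:counter}). We do not determine the exact threshold.

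We also solve the design problem for integer orders. Every order $p$ occurs along a stable branch in a dyadic network with at most $2+12\log_2p$ scalar nodes (Proposition \ref{prop:design}). Moreover, $m$ interchangeable inputs can multiply the order of separation by at most $m$, and a dyadic network attains this bound (Proposition \ref{prop:range}).

Theorem \ref{thr:main} may be read as a quantitative form, at bifurcation points, of the theorem that rigid synchrony patterns of hyperbolic equilibria are balanced \cite{GST}. An individual dyadic network with a reluctant branch appears in \cite{NRS}. The role of the node dimension in bifurcations is studied in \cite{Stewart} for regular networks and in \cite{GNR3} for a class of homogeneous networks. Tree polynomials are weighted versions of the tree homomorphism counts that characterise colour refinement \cite{Dvorak}.

\medskip
\noindent{\it Structure of the article.} Section \ref{sec:first} presents a dyadic example that shows why moments matter. Section \ref{sec:prelim} defines moments, tree polynomials and genericity. In Section \ref{sec:main} we state and prove the two theorems. Section \ref{sec:more} contains the counterexample in low dimension and the dyadic construction, and Section \ref{sec:disc} discusses what remains open.

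\section{A first example}\label{sec:first}
Let $m\geq 2$. Consider a ring of $2m$ scalar nodes, together with two nodes that listen to its even and its odd half:
\begin{equation}\label{eq:ring}
\begin{split}
\dot x_j&=G(x_j,x_{j-1},x_{j+1};\la),\qquad j\in\mathbb Z/2m\mathbb Z,\\
\dot y_0&=F(y_0,x_0,x_2,\dots,x_{2m-2};\la),\\
\dot y_1&=F(y_1,x_1,x_3,\dots,x_{2m-1};\la).
\end{split}
\end{equation}
Here $G$ is symmetric in its second and third arguments, $F$ is symmetric in its $x$-arguments, and both are smooth and vanish at the origin. This is a dyadic network.

Write $aX_0+b(X_1+X_2)$ for the linear part of $G$ at $\la=0$, and suppose that $b\neq0$ and $a=-2b\cos(\pi/m)$. The Jacobian of the ring has eigenvalues $a+2b\cos(\pi l/m)$, so its kernel consists of the vectors $x_j=\operatorname{Re}(\zeta e^{i\pi j/m})$ with $\zeta\in\mathbb C$. By equivariant Lyapunov--Schmidt reduction \cite{GSS}, all small steady states of the ring are of the form
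\[
x_j=\chi_j(\zeta,\la)=\operatorname{Re}(\zeta e^{i\pi j/m})+O(|\zeta|^2+|\la|),
\]
with $\chi$ smooth and $\chi_{j+1}(\zeta,\la)=\chi_j(e^{i\pi/m}\zeta,\la)$. The reflection $j\mapsto-j$ allows us to restrict to real $\zeta$, and the shift by $m$ makes the reduced equation odd. Its coefficients of $\la\zeta$ and $\zeta^3$ can be varied by adding $\la X_0$ and $X_0^3$ to $G$. Generically we thus find a pitchfork $\la=c\zeta^2+O(\zeta^4)$ with $c\neq0$. After reversing $\la$ if necessary, we have a branch with $\zeta\sim\la^{1/2}$.

On this branch the largest input of $y_0$ exceeds the largest input of $y_1$ by $(1-\cos(\pi/m))\zeta+O(\zeta^2)$. The two sets of inputs therefore differ at order $\la^{1/2}$. Their power sums are much closer. Indeed, the function
\[
S_r(\zeta,\la)=\sum_j(-1)^j\chi_j(\zeta,\la)^r
\]
changes sign under $\zeta\mapsto e^{i\pi/m}\zeta$. Its Taylor series in $\zeta$ can only contain monomials $\zeta^\alpha\bar\zeta^\beta$ with $\alpha-\beta\equiv m \pmod{2m}$, so $S_r=O(|\zeta|^m)$. Along the branch this gives
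\begin{equation}\label{eq:ringmoments}
(S_1,\dots,S_m)=\zeta^m(\xi+O(\zeta)),\qquad
\xi_m=\sum_j(-1)^j\cos^m(\pi j/m)=2^{2-m}m\neq0 .
\end{equation}
We will see in Example \ref{ex:ring} that, as a result, $y_0-y_1\sim\la^{m/2}$ for generic $F$.

\section{Preliminaries}\label{sec:prelim}
We use the formalism of \cite{GNR1}. A hypernetwork $\NN$ has finitely many nodes and hyperedges, each with a type. A hyperedge $h$ of \emph{order} $k$ has one target and an ordered list of sources $s_1(h),\dots,s_k(h)$. The type of $h$ determines its order, the type of its target and the type of each source. Nodes of the same type are targeted by equally many hyperedges of each type. The hypernetwork is \emph{dyadic} if all hyperedges have order one. We assume that each node has a self-loop whose type is shared by no other hyperedge targeting that node. These other hyperedges are called its \emph{inputs}.

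Let $V_\tau$ be the set of nodes of type $\tau$, and put $n_\tau=\#V_\tau$ and $n=\sum_\tau n_\tau$. For a hyperedge type $e$ with target type $\tau$ and for $v\in V_\tau$, let $H_e(v)$ be the set of hyperedges of type $e$ that target $v$. We write $m_e=\#H_e(v)$ and $m=\max_e m_e$. A node $v\in V_\tau$ has a state $x_v\in\R^{d_\tau}$, so the total phase space is
\[
E=\bigoplus_\tau(\R^{V_\tau})^{d_\tau}.
\]
We write $x^j_\tau\in\R^{V_\tau}$ for the vector of $j$-th coordinates of the nodes of type $\tau$. An \emph{admissible family} is a smooth map $f\colon E\times\R\to E$ of the form
\[
f_v(x;\la)=F_\tau(x_v,\XX_v;\la)\qquad(v\in V_\tau).
\]
Here $\XX_v$ lists the vectors $\mathbf x_{s(h)}=(x_{s_1(h)},\dots,x_{s_k(h)})$ for the inputs $h$ of $v$, and $F_\tau$ is invariant under permutations of the vectors that belong to hyperedges of one type. We always assume $f(0;0)=0$.

Branches are defined for small $\la>0$ and tend to the origin as $\la\to0$. We write $g\sim\la^p$ if $\la^{-p}g$ has a nonzero limit, and $g\asymp g'$ if $|g|/|g'|$ lies between two positive constants.

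\begin{defi}
The \emph{moments} of a node $v$ are the numbers $\sum_{h\in H_e(v)}\mathbf x_{s(h)}^\alpha$, where $e$ runs over the types of its inputs and $\alpha$ over the multi-indices with $1\leq|\alpha|\leq m_e$. We collect them in a vector $\mu_v(x)=\mu(\XX_v)$. For nodes $u,v$ of the same type we put
\[
\Delta_{uv}(x)=|\mu_u(x)-\mu_v(x)|.
\]
\end{defi}

\begin{lem}\label{lem:schwarz}
Every response function can be written as $F(y,\XX;\la)=\tilde F(y,\mu(\XX);\la)$ with $\tilde F$ smooth. If $F$ is a polynomial, then $\tilde F$ can be chosen polynomial.
\end{lem}
\begin{proof}
The symmetric polynomials in $m_e$ vectors are generated by the power sums of degree at most $m_e$ \cite[Chapter II]{Weyl}. Hence $y$, $\la$ and $\mu(\XX)$ generate the polynomial invariants of the finite group that permutes the inputs. By Schwarz's theorem \cite{Schwarz}, every smooth invariant of a compact linear group is a smooth function of such generators.
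\end{proof}

Moments look one step back in the hypernetwork. To look further we iterate them. Let $e$ be a hyperedge type with source types $\tau_1,\dots,\tau_k$ and target type $\tau$. For $\phi_i\in\R^{V_{\tau_i}}$ define the \emph{hyperedge sum} $e(\phi_1,\dots,\phi_k)\in\R^{V_\tau}$ by
\[
e(\phi_1,\dots,\phi_k)_v=\sum_{h\in H_e(v)}(\phi_1)_{s_1(h)}\cdots(\phi_k)_{s_k(h)} .
\]

\begin{defi}
We define finite sets $\TT^r_\tau$ of maps $E\to\R^{V_\tau}$, called \emph{tree polynomials}. The set $\TT^0_\tau$ consists of the constant vector $\one=(1,\dots,1)$ and the coordinates $x_\tau^j$. The set $\TT^{r+1}_\tau$ consists of all entrywise products of two elements of $\TT^r_\tau$, and all hyperedge sums $e(\phi_1,\dots,\phi_k)$ with target type $\tau$ and $\phi_i\in\TT^r_{\tau_i}$. For $u,v\in V_\tau$ we put
\[
T_{uv}(x)=\max_{\phi\in\TT^n_\tau}|\phi_u(x)-\phi_v(x)| .
\]
\end{defi}

Note that $\TT^r_\tau\subset\TT^{r+1}_\tau$. Every tree polynomial is homogeneous, and those of degree zero are multiples of $\one$. Each moment, viewed as a vector indexed by $V_\tau$, is a tree polynomial.

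It remains to make genericity precise. Fix an integer $D\geq\max(2,m)$ that is at least the order of every hyperedge. Let $\PP$ be the finite-dimensional space of $\la$-independent admissible polynomial vector fields of degree at most $D$ that vanish at $0$.

\begin{defi}\label{def:generic}
A property of admissible families holds \emph{outside codimension $c$} if, for every admissible family $f_0$, the $P\in\PP$ for which it fails for $f_0+P$ lie in a countable union of real algebraic sets of codimension at least $c$.
\end{defi}

A steady state bifurcation requires $\det D_xf(0;0)=0$, which is a single equation for $P$. A set of codimension two is null and meagre in every smooth hypersurface of $\PP$. A property that holds outside codimension two therefore holds in generic one-parameter bifurcations.

\section{Reluctant synchrony breaking}\label{sec:main}
We begin with two nodes that do not feed back into the rest of the hypernetwork.

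\begin{defi}
An \emph{extension} of a hypernetwork $\NN$, called the \emph{core}, is a hypernetwork obtained by adding two nodes $w_0,w_1$ of a new type, their self-loops, and any collection of inputs for $w_0$ and $w_1$ with sources in $\NN$.
\end{defi}

We write $y_i\in\R^{d_w}$ for the state of $w_i$, $\mu_i(x)$ for its moments, and $F$ for the response function of the new nodes. If $A=D_yF(0;0)$ is invertible, then for small $(x,\la)$ the equation $\dot y_i=0$ has a unique small solution $y_i=y_i(x,\la)$. Every branch in the core thus extends uniquely. The Jacobian is block triangular, so the extended branch is linearly stable if the core branch is and the eigenvalues of $A$ have negative real parts.

\begin{thr}\label{thr:ext}
Consider any extension of any hypernetwork, with nodes of any dimension, and assume that $A$ is invertible.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that $|y_0-y_1|\leq C|\mu_0(x)-\mu_1(x)|$ for all small $(x,\la)$.
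\item[(ii)] Let $x(\la)$ be a branch of steady states in the core for which
\begin{equation}\label{eq:direction}
\mu_0(x(\la))-\mu_1(x(\la))=\rho(\la)(\xi+o(1)),
\end{equation}
for some scalar function $\rho$ and some vector $\xi\neq0$. Then
\[
y_0(\la)-y_1(\la)=\rho(\la)(\eta+o(1)),
\]
where $\eta$ depends only on $F$ and $\xi$. When $F$ is varied and the core is kept fixed, $\eta\neq0$ outside codimension $d_w$.
\end{enumerate}
\end{thr}

Condition \eqref{eq:direction} only asks that the difference of the moments has a limiting direction. It holds, for instance, for every branch given by a convergent power series in a root of $\la$.

We now turn to arbitrary hypernetworks. Let $\Pi\colon E\to E$ be the spectral projection onto the generalised kernel of $J_0=D_xf(0;0)$, so that $\Pi x$ is the variable of the reduced bifurcation equation. For nonnegative functions $g,g'$ we write $g\preccurlyeq g'$ if, for every integer $q\geq1$, there is a constant $C$ such that
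\[
g\leq C\big(g'+|(x,\la)|^q\big)
\]
at all steady states $(x,\la)$ sufficiently close to the origin. Let
\[
\nu=\sum_\tau n_\tau(n_\tau-1)\leq n^2-n,\qquad d=\min\{d_\tau : n_\tau\geq2\}.
\]

\begin{thr}\label{thr:main}
Let $\NN$ be any hypernetwork.
\begin{enumerate}
\item[(i)] For every admissible family and all nodes $u,v$ of the same type,
\[
|x_u-x_v|\preccurlyeq T_{uv}(\Pi x)\quad\text{and}\quad \Delta_{uv}(x)\preccurlyeq T_{uv}(\Pi x).
\]
\item[(ii)] If $d>\nu$, then outside codimension $d-\nu$ we also have
\[
T_{uv}(\Pi x)\preccurlyeq|x_u-x_v|
\]
for all nodes $u,v$ of the same type.
\end{enumerate}
In particular, if $d\geq\nu+2$, then in a generic one-parameter bifurcation every branch with $x(\la)=O(\la^\epsilon)$ for some $\epsilon>0$ satisfies, for every $p>0$,
\[
x_u(\la)-x_v(\la)\asymp\la^p\quad\Longleftrightarrow\quad T_{uv}(\Pi x(\la))\asymp\la^p .
\]
\end{thr}

\begin{remk}
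If zero is a simple eigenvalue of $J_0$ with eigenvector $z_0$, then $\Pi x=\zeta z_0$ for a scalar $\zeta$. By homogeneity, $T_{uv}(\Pi x)\asymp|\zeta|^q$, where $q$ is the least degree of a $\phi\in\TT^n_\tau$ with $\phi_u(z_0)\neq\phi_v(z_0)$. If there is no such $\phi$, then $T_{uv}(\Pi x)=0$.
\end{remk}

We illustrate Theorem \ref{thr:ext} with two examples before giving the proofs.

\begin{ex}\label{ex:ring}
In system \eqref{eq:ring} we have $\mu_0-\mu_1=(S_1,\dots,S_m)$. By \eqref{eq:ringmoments}, condition \eqref{eq:direction} holds with $\rho=\zeta^m$. Hence $y_0-y_1\sim\la^{m/2}$ for generic $F$.
\end{ex}

\begin{ex}
In the augmented hypernetwork the core has scalar states $x_0,\dots,x_k$ with $k\geq2$. Each permutation $\sigma$ of $\{0,\dots,k\}$ gives a hyperedge with source states $(x_{\sigma(1)},\dots,x_{\sigma(k)})$, which targets $w_0$ if $\sigma$ is even and $w_1$ if $\sigma$ is odd. The component of $\mu_0-\mu_1$ with index $\alpha$ is the determinant $\det(x_i^{\alpha_j})_{i,j=0}^k$, where $\alpha_0=0$. As in \cite{GNR1,GNR2}, it is divisible by $\mathcal V(x)=\prod_{i>j}(x_i-x_j)$, and it equals $\mathcal V(x)$ for $\alpha=(1,\dots,k)$. This $\alpha$ occurs among the moments, because $k(k+1)/2\leq(k+1)!/2$. So $\mu_0-\mu_1=\mathcal V(x)(\xi+O(|x|))$ with $\xi\neq0$. For generic $F$ we conclude that
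\[
y_0(\la)-y_1(\la)=\mathcal V(x(\la))(\eta+o(1)),\qquad\eta\neq0,
\]
along all branches at once. This contains the formula $\bar p=\sum_{i>j}p_{i,j}$ of \cite{GNR2}.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thr:ext}]
Take $\tilde F$ as in Lemma \ref{lem:schwarz}, and put $\Lambda=D_\mu\tilde F(0;0)$. Since $D_y\tilde F(0;0)=A$, the equation $\tilde F(y,\mu;\la)=0$ has a smooth local solution $y=Y(\mu,\la)$ with $D_\mu Y(0,0)=-A^{-1}\Lambda$. By uniqueness, $y_i=Y(\mu_i(x),\la)$. Integrating $D_\mu Y$ along the segment from $\mu_1$ to $\mu_0$ gives
\[
y_0-y_1=\big(-A^{-1}\Lambda+O(|(x,\la)|)\big)(\mu_0(x)-\mu_1(x)).
\]
This proves (i), and the expansion in (ii) with $\eta=-A^{-1}\Lambda\xi$.

Now let $F=F_0+P$ as in Definition \ref{def:generic}. We take $\tilde F=\tilde F_0+\tilde P$ with $\tilde P$ depending linearly on $P$. The moments are linearly independent polynomials in $\XX$ of degree at most $D$. We may therefore arrange that $\tilde P=\Lambda'\mu$ whenever $P=\Lambda'\mu(\XX)$ for a matrix $\Lambda'$. Then $P\mapsto\Lambda\xi$ is an affine map onto $\R^{d_w}$, and its zero set has codimension $d_w$.
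\end{proof}

\begin{remk}
The proof also gives $y_i=O(|\mu_i(x)|+|\la|)$. This can be smaller than the size $\la^{\hat p}$ stated for $y_i$ in the arXiv version of \cite[Theorem 4.2]{GNR2}. On the branch $(\la^{1/2},-\la^{1/2},0)$ of Example 5.1 there, the first moments vanish, so $y_i=O(\la)$ although $\hat p=1/2$.
\end{remk}

Theorem \ref{thr:ext} leads to a sharp limit on reluctancy. Let $\delta_{uv}(x)$ be the least number for which the inputs of $u$ and $v$ can be matched, type by type, so that matched vectors $\mathbf x_{s(h)}$ are at distance at most $\delta_{uv}(x)$.

\begin{prop}\label{prop:range}
There are constants $c,C>0$ such that $c\,\delta_{uv}^m\leq\Delta_{uv}\leq C\delta_{uv}$ for small $x$. Thus, if in Theorem \ref{thr:ext}(ii) we have $\eta\neq0$, $\delta_{w_0w_1}\asymp\la^q$ and $y_0-y_1\asymp\la^p$, then $q\leq p\leq mq$. For every $m\geq2$, the dyadic network \eqref{eq:ring} generically attains $p=mq$.
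\end{prop}
\begin{proof}
The upper bound holds because moments are smooth and symmetric. For the lower bound, let $a_i$ and $b_i$ be the input vectors of type $e$ of the two nodes. There is a unit vector $\theta$ with $|\theta\cdot(a_i-b_j)|\geq c'|a_i-b_j|$ for all $i,j$, where $c'>0$ does not depend on $x$. Indeed, each of these $m_e^2$ conditions excludes a fraction of the unit sphere that tends to zero with $c'$.

The first $m_e$ power sums of the numbers $\theta\cdot a_i$ and $\theta\cdot b_i$ differ by $O(\Delta_{uv})$. By Newton's identities, so do the coefficients of the monic polynomials with these roots. By Ostrowski's theorem, the roots of two monic polynomials of degree $m_e$, whose coefficients are bounded and differ by at most $\epsilon$, can be matched within $O(\epsilon^{1/m_e})$; see \cite{BEK}. The same matching shows that $\delta_{uv}=O(\Delta_{uv}^{1/m})$. In \eqref{eq:ring} we found $q=1/2$ and $p=m/2$.
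\end{proof}

The proof of Theorem \ref{thr:main} needs more preparation. We first prove both inequalities along formal branches, and then transfer them to actual steady states.

Let $K$ be a field containing $\R$, let $\OO=K[[t]]$, and put $E_\OO=\bigoplus_\tau(\OO^{V_\tau})^{d_\tau}$. We denote the Taylor series of $f$ at the origin by $\hat f$. An \emph{arc} is a pair $(x,\la)$ with
\[
x\in tE_\OO,\qquad\la\in\{0,t,t^2,\dots\},\qquad\hat f(x;\la)=0 .
\]
For $z\in tE_\OO$, let $L^r_\tau(z)\subset\OO^{V_\tau}$ be the $\OO$-span of the vectors $\phi(z)$ with $\phi\in\TT^r_\tau$, and let $\Al_\tau(z)=\bigcup_rL^r_\tau(z)$. We drop the index $\tau$ when we mean the collection over all types. Then $\Al(z)$ is the smallest collection of submodules that contains $L^0(z)$ and is closed under products and hyperedge sums. Put
\[
\Al(z)^E=\bigoplus_\tau\Al_\tau(z)^{d_\tau}\subset E_\OO .
\]
By minimality, $y\in\Al(z)^E$ implies $\Al(y)\subset\Al(z)$. We recall that a submodule of $\OO^N$ is free of rank at most $N$ and is closed in the $t$-adic topology.

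\begin{lem}\label{lem:modules}
Let $z\in tE_\OO$ and $\Al=\Al(z)$, and let $\bar L^r$ be the image of $L^r=L^r(z)$ in $\bar\Al=\Al/t\Al$.
\begin{enumerate}
\item[(a)] If $\bar L^r=\bar L^{r+1}$, then $L^r=\Al$. Moreover, $L^n=\Al$.
\item[(b)] Let $g$ be an admissible family, $y\in\Al^E\cap tE_\OO$ and $\la\in t\OO$. Then $\hat g(y;\la)\in\Al^E$, and $D_x\hat g(y;\la)$ maps $\Al^E$ into itself.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Products and hyperedge sums are multilinear, so they map $L^r+t\Al$ into $L^{r+1}+t\Al=L^r+t\Al$. By minimality $L^r+t\Al=\Al$, and Nakayama's lemma gives $L^r=\Al$. The total dimension of $\bar L^r$ over $K$ is nondecreasing in $r$ and lies between $1$ and $n$. Hence $\bar L^r=\bar L^{r+1}$ for some $r<n$.

(b) If $g$ is polynomial, then by Lemma \ref{lem:schwarz} its coordinates are linear combinations of tree polynomials, with coefficients in $\R[\la]$. The value of a tree polynomial at $y$ lies in $\Al$. By the product rule, so does its derivative at $y$ in any direction from $\Al^E$. The general case follows because the Taylor polynomials of $g$ are admissible and $\Al^E$ is closed.
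\end{proof}

\begin{lem}\label{lem:reduction}
Every arc satisfies $\Al(x)=\Al(\Pi x)$.
\end{lem}
\begin{proof}
Both $\Pi$ and a suitable $S$ with $SJ_0=I-\Pi$ are polynomials in $J_0$. By Lemma \ref{lem:modules}(b) with $y=0$ and $\la=0$, they preserve $\Al(z)^E$ for every $z$. In particular $\Al(\Pi x)\subset\Al(x)$.

Conversely, write $\hat f(y;\la)=J_0y+\hat g(y;\la)$. Applying $S$ to $\hat f(x;\la)=0$ shows that $x$ is a fixed point of
\[
\Phi(y)=\Pi x-S\hat g(y;\la),\qquad y\in tE_\OO .
\]
Since $D_x\hat g(0;0)=0$, the congruence $y\equiv y'\bmod t^i$ implies $\Phi(y)\equiv\Phi(y')\bmod t^{i+1}$. So the iterates $\Phi^i(0)$ converge to $x$. They all lie in $\Al(\Pi x)^E$ by Lemma \ref{lem:modules}(b), and therefore $x$ does too.
\end{proof}

The next lemma is the heart of the proof. It says that generically the coordinates of an arc already span everything that can be built from them. Choose a basis $P_1,\dots,P_M$ of $\PP$ with rational coefficients, for instance the orbit sums of monomials.

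\begin{lem}\label{lem:key}
Let $f=f_0+\sum_ic_iP_i$ with $c\in\R^M$. Let $\Bbbk\subset\R$ be the field generated by the Taylor coefficients of $f_0$ at the origin, and let $M-\kappa$ be the transcendence degree of $\Bbbk(c_1,\dots,c_M)$ over $\Bbbk$. If $\nu+\kappa<d$, then every arc satisfies $\Al(x)=L^0(x)$.
\end{lem}
\begin{proof}
Write $\Al=\Al(x)$, and let $l_\tau\leq b_\tau$ be the dimensions of $\bar L^0_\tau$ and $\bar L^1_\tau$. By Lemma \ref{lem:modules}(a) it suffices to show that $l_\tau=b_\tau$ for all $\tau$.

Setting $t=0$ defines a $K$-linear map on $\bar\Al_\tau$. It is nonzero on $\one$, and it annihilates $\phi(x)$ whenever $\phi$ has positive degree. Let $L'_\tau$ and $B'_\tau$ be its kernels in $\bar L^0_\tau$ and $\bar L^1_\tau$. They have dimensions $l_\tau-1$ and $b_\tau-1$, and $B'_\tau$ is spanned by the classes of the $\phi(x)$ with $\phi\in\TT^1_\tau$ of positive degree.

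We consider the $K$-linear map and the $K$-linear subspace
\begin{gather*}
\Psi\colon K^M\to\Al^E/t\Al^E,\qquad\Psi(a)=\sum_ia_iP_i(x)\bmod t\Al^E,\\
\mathcal D=\{(\partial c_1,\dots,\partial c_M):\ \partial\colon K\to K\text{ is a $\Bbbk$-linear derivation}\}\subset K^M,
\end{gather*}
and estimate $\dim\Psi(\mathcal D)$ from both sides.

\emph{Lower bound.} Let $\phi\in\TT^1_\tau$ have positive degree and let $j\leq d_\tau$. The vector field whose $j$-th coordinate on $V_\tau$ is $\phi$, and whose other coordinates vanish, belongs to $\PP$. So the image of $\Psi$ contains $\bigoplus_\tau(B'_\tau)^{d_\tau}$. In characteristic zero, a derivation can be prescribed freely on a transcendence basis of $K$ over $\Bbbk$. Choosing a basis that contains $M-\kappa$ of the $c_i$, we see that $\dim\mathcal D\geq M-\kappa$. Hence
\begin{equation}\label{eq:lower}
\dim\Psi(\mathcal D)\geq\sum_\tau d_\tau(b_\tau-1)-\kappa .
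\end{equation}

\emph{Upper bound.} Let a $\Bbbk$-linear derivation $\partial$ act on $\OO$ coefficient by coefficient. This is a derivation of $\OO$ that preserves $t\OO$ and annihilates $\la$. It also annihilates the coefficients of $\hat f_0$ and of the $P_i$. Applying it to $\hat f(x;\la)=0$ gives
\begin{equation}\label{eq:variation}
J\,\partial x=-\sum_i(\partial c_i)P_i(x)\in\Al^E,\qquad\text{where }J=D_x\hat f(x;\la).
\end{equation}
We have $\one\notin tL^0_\tau$. By Nakayama's lemma, the free module $L^0_\tau$ therefore has a basis consisting of $\one$ and some coordinates $x^i_\tau$, $i\in I_\tau$, where $\#I_\tau\leq n_\tau-1$. For each $j\leq d_\tau$ write
\[
x^j_\tau=a_{\tau j0}\one+\sum_{i\in I_\tau}a_{\tau ji}\,x^i_\tau,\qquad a_{\tau ji}\in\OO .
\]
Applying $\partial$ yields
\[
\partial x^j_\tau=\sum_{i\in I_\tau}a_{\tau ji}\,\partial x^i_\tau+\ell^j_\tau,\qquad
\ell^j_\tau=(\partial a_{\tau j0})\one+\sum_{i\in I_\tau}(\partial a_{\tau ji})\,x^i_\tau\in L^0_\tau .
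\]
As $\partial x$ vanishes at $t=0$, so does $\ell^j_\tau$, and its class lies in $L'_\tau$. Thus $\partial x=q+\ell$, where $q$ belongs to the module
\[
Q=\Big\{q\in E_\OO:\ q^j_\tau=\sum_{i\in I_\tau}a_{\tau ji}\,\omega^i_\tau\ \text{ for some }\omega^i_\tau\in\OO^{V_\tau}\Big\}.
\]
This module does not depend on $\partial$, and its rank is at most $\sum_\tau n_\tau\#I_\tau\leq\nu$.

By Lemma \ref{lem:modules}(b), $J$ preserves $\Al^E$, so it induces a map $\bar J$ on $\Al^E/t\Al^E$. In particular $J\ell\in\Al^E$, and \eqref{eq:variation} then shows that $Jq\in JQ\cap\Al^E$. The latter module is free of rank at most $\nu$, so its image $Q'$ in $\Al^E/t\Al^E$ has dimension at most $\nu$. By \eqref{eq:variation},
\[
\Psi(\mathcal D)\subset\bar J\Big(\bigoplus_\tau(L'_\tau)^{d_\tau}\Big)+Q',
\]
and consequently
\begin{equation}\label{eq:upper}
\dim\Psi(\mathcal D)\leq\sum_\tau d_\tau(l_\tau-1)+\nu .
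\end{equation}

Together, \eqref{eq:lower} and \eqref{eq:upper} give $\sum_\tau d_\tau(b_\tau-l_\tau)\leq\nu+\kappa<d$. If $n_\tau\geq2$, then $d_\tau\geq d$, which forces $b_\tau=l_\tau$. If $n_\tau=1$, then $b_\tau=l_\tau=1$.
\end{proof}

To return to actual steady states we use the valuative criterion for integral dependence \cite[Theorem 6.8.3]{HS}, in the following form. Let $\mathcal R$ be a Noetherian local ring, and let an ideal $\mathcal I$ and an element $g$ lie in its maximal ideal. Suppose that $\psi(g)\in\psi(\mathcal I)W$ for every local homomorphism $\psi$ from $\mathcal R$ to a discrete valuation ring $W$. Then
\begin{equation}\label{eq:integral}
g^s+a_1g^{s-1}+\dots+a_s=0\quad\text{for some $s\geq1$ and }a_i\in\mathcal I^i .
\end{equation}

\begin{lem}\label{lem:transfer}
Let $g,g_1,\dots,g_N$ be real polynomials on $E$ that vanish at $0$. Suppose that $g(x)\in\sum_i\OO g_i(x)$ for every field $K\supset\R$ and every arc $(x,\la)$. Then $|g|\preccurlyeq\max_i|g_i|$.
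\end{lem}
\begin{proof}
Let $\mathcal R$ be the quotient of $\R[[x,\la]]$ by the components of $\hat f$, and let $\mathcal I=(g_1,\dots,g_N)$. Let $\psi\colon\mathcal R\to W$ be as above. By Cohen's structure theorem \cite[Theorem 28.3]{Mats}, the completion of $W$ is a power series ring over a field containing $\psi(\R)$. Passing to the algebraic closure $K$ of this field, we embed $W$ in $K[[t]]$ without changing valuations. After a change of the variable $t$, the series $\psi(\la)$ is zero or a power of $t$. Local homomorphisms are continuous, so $\psi$ is evaluation at an arc. By hypothesis, the valuation of $\psi(g)$ is at least the least valuation of the $\psi(g_i)$. Hence $\psi(g)\in\psi(\mathcal I)W$, and \eqref{eq:integral} holds in $\mathcal R$.

Lift \eqref{eq:integral} to an identity in $\R[[x,\la]]$ whose right hand side is a combination of the components of $\hat f$. Write each $a_i$ as a combination of products of $i$ of the polynomials $g_1,\dots,g_N$. Now truncate all coefficient series at degree $sq$, and replace $\hat f$ by $f$. This causes an error $O(|(x,\la)|^{sq})$. With $\gamma=\max_i|g_i|$, we obtain at all small steady states
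\[
|g|^s\leq C\sum_{i=1}^s\gamma^i|g|^{s-i}+C|(x,\la)|^{sq}.
\]
One of the $s+1$ terms on the right is at least $|g|^s/(s+1)$. In each case $|g|\leq C'(\gamma+|(x,\la)|^q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thr:main}]
Let $u,v\in V_\tau$ and let $(x,\la)$ be an arc. Lemmas \ref{lem:reduction} and \ref{lem:modules}(a) give
\begin{equation}\label{eq:same}
\Al_\tau(x)=L^n_\tau(\Pi x).
\end{equation}
So every coordinate $x^j_\tau$ and every moment is an $\OO$-linear combination of the vectors $\phi(\Pi x)$ with $\phi\in\TT^n_\tau$. Subtract the entries at $u$ and $v$. We find that the components of $x_u-x_v$ and of $\mu_u(x)-\mu_v(x)$ lie in the ideal generated by the $\phi_u(\Pi x)-\phi_v(\Pi x)$. Lemma \ref{lem:transfer} now proves (i).

For (ii), fix $f_0$ and use the notation of Lemma \ref{lem:key}. The point $c$ lies on the real algebraic set defined by its polynomial relations over $\Bbbk$, and this set has dimension at most $M-\kappa$. The field $\Bbbk$ is countable, so a polynomial ring in $M$ variables over $\Bbbk$ has only countably many ideals. Hence $\kappa<d-\nu$ outside codimension $d-\nu$.

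For such $c$, Lemma \ref{lem:key} and \eqref{eq:same} show that, along every arc, each $\phi(\Pi x)$ with $\phi\in\TT^n_\tau$ is an $\OO$-linear combination of $\one$ and the $x^j_\tau$. Therefore $\phi_u(\Pi x)-\phi_v(\Pi x)$ lies in the ideal generated by the components of $x_u-x_v$. Lemma \ref{lem:transfer} proves (ii).

Finally, along a branch with $x(\la)=O(\la^\epsilon)$, the term $|(x,\la)|^q$ is $o(\la^p)$ for large $q$. This gives the last statement.
\end{proof}

\begin{remk}
The theorem can also be phrased in terms of a core. Let the core consist of all nodes of certain types, and suppose that the diagonal block of $J_0$ for the remaining nodes is invertible. Then $\Pi$ may be replaced by the coordinate projection onto the core. Only Lemma \ref{lem:reduction} needs a change. Let $S$ be the inverse of that block, extended by zero. It is a polynomial in $J_0$ and $\Pi$, and $I=(I-SJ_0)\Pi+SJ_0$. The proof then goes through with $\Phi(y)=(I-SJ_0)\Pi x-S\hat g(y;\la)$.
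\end{remk}

\begin{remk}
Suppose that the derivative of $F_\tau$ in the node's own state is invertible at the origin. The proof of Theorem \ref{thr:ext}(i) then gives $|x_u-x_v|\leq C\Delta_{uv}(x)$ at small steady states of any hypernetwork. Whenever the conclusion of Theorem \ref{thr:main}(ii) holds, we also have $\Delta_{uv}(x)\preccurlyeq|x_u-x_v|$. In high dimension, the moment formula thus survives arbitrary feedback.
\end{remk}

\section{More examples}\label{sec:more}
Our next example shows that the absence of feedback in Theorem \ref{thr:ext} and the large dimension in Theorem \ref{thr:main} cannot both be given up. The mechanism is the integral feedback known from perfect adaptation \cite{Yi}.

\begin{prop}\label{prop:counter}
For every $d\geq1$ there is a dyadic network with $d+4$ nodes of dimension $d$ that generically supports a branch along which two nodes $w_0,w_1$ of the same type satisfy
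\[
y_0-y_1=O(\la^2),\qquad\Delta_{w_0w_1}\asymp\la .
\]
For this network, the conclusion of Theorem \ref{thr:main}(ii) does not hold outside codimension two.
\end{prop}
\begin{proof}
Let $[i=j]$ equal $1$ if $i=j$ and $0$ otherwise. Consider
\begin{align*}
\dot x_i&=G(x_i,y_{[i=1]},\dots,y_{[i=d]};\la),\qquad i=0,\dots,d+1,\\
\dot y_0&=F(y_0,x_0,\dots,x_0;\la),\\
\dot y_1&=F(y_1,x_1,\dots,x_{d+1};\la).
\end{align*}
Different arguments correspond to different arrow types, so $F$ and $G$ are arbitrary. Let $A,C_1,\dots,C_d$ be the derivatives of $G$ at the origin in its state arguments, and let $A',B_1,\dots,B_{d+1}$ be those of $F$. We assume that $A$ has a simple eigenvalue zero, with right eigenvector $\theta$ and left eigenvector $\theta^*$. This is a condition of codimension one. Each further condition below is open and dense among the families that satisfy it.

The equations for $(x_0,y_0)$ form a closed system. Its Jacobian is generically invertible, so it has a smooth branch $(x_0(\la),y_0(\la))$.

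The node $x_{d+1}$ obeys the same equation as $x_0$, so $x_{d+1}=x_0(\la)$ is a solution, and its linearisation at $\la=0$ is $A$. For generic second derivatives of $G$ there is a transcritical bifurcation \cite{CR}. We select the other branch,
\[
x_{d+1}(\la)=x_0(\la)+\sigma\la\theta+O(\la^2),\qquad\sigma\neq0 .
\]

It remains to solve for $(x_1,\dots,x_d,y_1)$. Generically, the $d$ covectors $\theta^*C_i$ are linearly independent, and so are the vectors $B_1\theta,\dots,B_d\theta$. A vector $(\xi_1,\dots,\xi_d,\eta)$ in the kernel of the Jacobian of this last block satisfies
\[
A\xi_i+C_i\eta=0\quad(1\leq i\leq d),\qquad A'\eta+\sum_{i=1}^dB_i\xi_i=0 .
\]
Applying $\theta^*$ gives $\eta=0$. Then each $\xi_i$ is a multiple of $\theta$, and the last equation gives $\xi_i=0$. The block is thus invertible, and we obtain a smooth branch in the whole network.

Subtracting the equation for $x_0$ from that for $x_i$ gives
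\[
A(x_i-x_0)+C_i(y_1-y_0)=O(\la^2),\qquad1\leq i\leq d .
\]
Applying $\theta^*$ once more, we find $y_1-y_0=O(\la^2)$. On the other hand, the last inputs of the two $y$-nodes differ by $x_{d+1}-x_0\sim\la$, so $\Delta_{w_0w_1}\asymp\la$. By Theorem \ref{thr:main}(i), $T_{w_0w_1}$ evaluated on the critical component of the branch is at least a positive multiple of $\la$. The inequality in Theorem \ref{thr:main}(ii) therefore fails. For suitable $f_0$, this happens on an open piece of a hypersurface in $\PP$.
\end{proof}

We close with the design problem. The iteration in \cite{GNR2} uses hyperedges and gains two orders for every three nodes. The following construction is dyadic and can double the order at each step. It represents hyperedges by auxiliary nodes, in the spirit of the incidence digraph of \cite{ABD}.

\begin{prop}\label{prop:design}
For every integer $p\geq1$ there is a dyadic network with at most $2+12\log_2p$ scalar nodes, each with at most two inputs, that generically supports a branch along which two nodes of the same type differ by $\sim\la^p$. The branch is linearly stable for an open set of such bifurcations.
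\end{prop}
\begin{proof}
We start from
\[
\dot x_0=G(x_0,x_0;\la),\qquad\dot x_1=G(x_1,x_0;\la),
\]
where the derivative of $G$ in its first argument vanishes at the origin. Generically $x_0(\la)$ is smooth and $x_1$ undergoes a transcritical bifurcation, with $x_1-x_0\sim\la$. For $G(X,Y;\la)=-Y+\la X-X^2$ this branch is $(0,\la)$, with eigenvalues $-1+\la$ and $-\la$. It is linearly stable for small $\la>0$, and this persists for nearby $G$ with the same vanishing derivative.

Suppose that the network built so far contains two pairs of nodes, possibly the same pair, with $a_0-a_1\sim\la^\alpha$ and $b_0-b_1\sim\la^\beta$. The nodes within each pair have the same type. We add six nodes of two new types:
\begin{gather*}
\dot u_{ij}=H(u_{ij},a_i,b_j;\la),\qquad i,j\in\{0,1\},\\
\dot y_0=F(y_0,u_{00},u_{11};\la),\qquad\dot y_1=F(y_1,u_{01},u_{10};\la).
\end{gather*}
Here $F$ is symmetric in its two inputs. If the first partial derivatives of $H$ in its three state arguments are nonzero at the origin, then $u_{ij}=U(a_i,b_j,\la)$ for a smooth function $U$ with $U(0)=0$ and $U_a(0)U_b(0)\neq0$. Integrating the mixed derivative over a rectangle shows that any smooth function $W$ satisfies
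\[
\sum_{i,j}(-1)^{i+j}W(a_i,b_j,\la)=(a_0-a_1)(b_0-b_1)(W_{ab}(0)+o(1)).
\]
With $W=U$ and $W=U^2$ we obtain \eqref{eq:direction}, where
\[
\rho=(a_0-a_1)(b_0-b_1),\qquad\xi=\big(U_{ab}(0),\,2U_a(0)U_b(0)\big)\neq0 .
\]
Theorem \ref{thr:ext} gives $y_0-y_1\sim\la^{\alpha+\beta}$ for generic $F$. The condition $\eta\neq0$ is open and dense in the second order Taylor coefficients of $F$ and $H$. Stability is preserved when $H_u(0)<0$ and $F_y(0)<0$, because the Jacobian is triangular.

Each step thus adds two available orders at the cost of six nodes. Following the binary expansion of $p$, we reach $p$ from $1$ in at most $2\log_2p$ steps.
\end{proof}

\section{Discussion}\label{sec:disc}
The formula of \cite{GNR2} is an instance of a general rule: two nodes separate as fast as the moments of their inputs do. Without feedback the rule holds generically in every dimension. With feedback it holds generically in high dimension, where the tree polynomials express the rate in terms of the reduced branch alone. Reluctancy comes from the cancellation of moments. Hyperedges are one source of such cancellation, but Section \ref{sec:first} and Proposition \ref{prop:design} show that pairwise interactions produce it to any order as well.

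Two questions remain open. Let $d_*(n)$ be the least number such that the conclusion of Theorem \ref{thr:main}(ii) holds outside codimension two for all hypernetworks with $n$ nodes of dimension at least $d_*(n)$. We have shown that
\[
n-3\leq d_*(n)\leq n^2-n+2\qquad(n\geq5),
\]
and we do not know which growth rate is correct. Secondly, in low dimension and with feedback, Theorem \ref{thr:main}(i) gives only a lower bound for the order of reluctancy. Proposition \ref{prop:counter} shows that an exact formula in that regime must also account for the constraints that critical nodes impose on their own inputs.

\end{document}
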